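\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{statement}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large Proving the upper bound 8 for the Borsuk number in $\R^4$\\ without a computer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $b(n)$ denote the least number of parts of smaller diameter that suffices to partition every set of unit diameter in $\R^n$. In 2026, A.~Tolmachev and V.~Voronov used a computer to show that four-dimensional sets of unit diameter split into 8 parts of diameter less than $0.9999$, so that $b(4)\le 8$. We give a short elementary proof of this theorem, with the constant $0.999$. One explicit system of eight cones, positioned by two contact points of the circumscribed ball, serves for all sets, and every inequality is checked by hand.
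\end{abstract}

\section{Introduction}

The following question goes back to a 1933 paper of K.~Borsuk~\cite{borsuk}: \textit{do $n+1$ parts always suffice to split a bounded set in $\R^n$ into pieces whose diameters are smaller than its own?} J.~Kahn and G.~Kalai~\cite{kk} showed in 1993 that they do not when $n$ is large. Counterexamples were later found in dimensions 65 and 64~\cite{bondarenko,jb}, and a recent preprint~\cite{openai} gives one in dimension 9. One therefore asks how many parts are needed in a given dimension.

\begin{definition}
The \textit{Borsuk number} $b(n)$ is the least $k$ for which every set of unit diameter in $\R^n$ is a union of $k$ sets of diameter less than 1.
\end{definition}

The equality $b(n)=n+1$ holds for $n\le3$, the case $n=3$ being due to J.~Perkal~\cite{perkal} and H.~G.~Eggleston~\cite{eggleston}. In 1982, M.~Lassak~\cite{lassak} proved that $b(n)\le 2^{n-1}+1$, and in particular $b(4)\le9$. A 2010 note of Z.~L\'angi~\cite{langi} claiming the bound 8 was withdrawn. That bound was established in May 2026.

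\begin{theorem}[A.~Tolmachev, V.~Voronov~\cite{tv}, 2026]\label{thm:tv}
Every subset of $\R^4$ of diameter 1 admits a partition into 8 parts, each of diameter less than $0.9999$.
\end{theorem}

Their proof uses four truncations of Lassak's universal cover. The partitions of these bodies were found by numerical optimization, and the diameters were verified by computer. A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko~\cite{abpr} then obtained $b(4)\le7$, with the same constant $0.9999$, through a machine verification over $23\,494$ parameter boxes. A.~Tolmachev~\cite{tolmachev} gave a computer-assisted proof of $b(4)\le6$. According to~\cite{tolmachev}, the bound 6 was also announced by Chalmers; we have not seen that preprint.

We know of no earlier proof of $b(4)\le8$ that can be checked without a computer. Here we give one, for a slightly stronger form of Theorem~\ref{thm:tv}.

\begin{theorem}\label{thm:main}
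Every subset of $\R^4$ of diameter 1 admits a partition into 8 parts, each of diameter less than $0.999$.
\end{theorem}

Several ideas come from earlier work. Restricting a set by unit balls centered at contact points of its circumscribed ball is Lassak's idea. He used one such point, the papers~\cite{abpr,tolmachev} use three or more, and we use two. Cones over a covering of a sphere appear in~\cite{lassak,tv,tolmachev}. Coverings of the three-dimensional sphere built from polygons in two orthogonal planes were used by K.~Bezdek and Gy.~Kiss~\cite{bk}, and in~\cite{abpr} for sets of small circumradius. What we add is a criterion for the cones that involves only angles and not the circumradius (Section~\ref{sec:reduction}), together with an explicit covering that satisfies it (Section~\ref{sec:partition}).

\section{Circumscribed balls and contact points}

Throughout the paper, $A\subset\R^4$ is a set of diameter 1. Passing to the closure, we assume that $A$ is compact.

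\begin{definition}
The smallest closed ball containing $A$ is its \textit{circumscribed ball}. The points of $A$ on the boundary of this ball are called \textit{contact points}.
\end{definition}

We place the origin at the center of the circumscribed ball and denote its radius by $R$. The next statement is the usual proof of Jung's theorem in $\R^4$.

\begin{statement}[cf.\ H.~Jung~\cite{jung}, 1901]\label{st:jung}
There are contact points $v_+,v_-$ with $\ip{v_+}{v_-}\le -R^2/4$. Moreover, $1/2\le R<0.64$.
\end{statement}

\begin{proof}
Clearly $2R\ge1$. The origin lies in the convex hull of the contact points. Otherwise a hyperplane would strictly separate it from this compact set, and a small shift of the center towards the hyperplane would give a smaller ball containing $A$.

By Carath\'eodory's theorem, $0=\sum_{i=1}^5\lambda_iv_i$ for some contact points $v_i$ and weights $\lambda_i\ge0$ with sum 1. Let $\lambda_1$ be the largest weight, so that $1/5\le\lambda_1<1$. Since $\sum_{i\ge2}\lambda_i\ip{v_1}{v_i}=-\lambda_1R^2$, some $j\ge2$ satisfies
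\[
 \ip{v_1}{v_j}\le-\frac{\lambda_1}{1-\lambda_1}R^2\le-\frac{R^2}{4}.
\]
Take $v_+=v_1$ and $v_-=v_j$. Finally, $1\ge|v_+-v_-|^2\ge\frac52R^2$ gives $R\le\sqrt{2/5}<0.64$.
\end{proof}

Choose orthonormal coordinates in which $v_\pm=Ru_\pm$, where
\[
 u_\pm=(c,\pm s,0,0),\qquad c=\cos\alpha,\quad s=\sin\alpha,\quad 0<\alpha\le90^\circ .
\]
Proposition~\ref{st:jung} says that $2c^2-1=\cos2\alpha\le-1/4$. Hence
\begin{equation}\label{eq:cs}
 c^2\le\tfrac38,\qquad 0\le c<\tfrac34<s,\qquad \alpha>50^\circ .
\end{equation}

\section{Reduction to the sphere}\label{sec:reduction}

We write a point of the unit sphere $\Sph\subset\R^4$ as $x=(p,q,w)$ with $p,q\in\R$ and $w\in\R^2$. We put $r=\sqrt{p^2+q^2}$, so that $r^2+|w|^2=1$. For a second point $x'$ the same letters carry primes. Define
\[
 \mu(x)=\max\bigl\{-\ip{u_+}{u_-},\,-\ip{x}{u_+},\,-\ip{x}{u_-}\bigr\}
       =\max\bigl\{1-2c^2,\ s|q|-cp\bigr\}.
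\]
By~\eqref{eq:cs}, we always have $\mu(x)\ge1/4$.

\begin{definition}
A set $S\subset\Sph$ is called \textit{$\eps$-admissible} if
\[
 -\ip{x}{x'}\le\max\{\mu(x),\mu(x')\}-\eps\qquad\text{for all }x,x'\in S .
\]
\end{definition}

Thus the angle between $x$ and $x'$ must be smaller than the angle between $u_+$ and $u_-$, or than an angle formed by one of $x,x'$ with one of $u_+,u_-$. This lets us compare a distance inside the cone over $S$ with a distance from a contact point, which is known to be at most 1.

\begin{statement}\label{st:cone}
Let $0<\eps\le0.1$, let $S$ be $\eps$-admissible, and let $K=\{\lambda x:\lambda\ge0,\ x\in S\}$. Then $\operatorname{diam}(A\cap K)\le\sqrt{1-\eps/3}$.
\end{statement}

\begin{proof}
Take two points $a=\lambda x$ and $a'=\lambda'x'$ of $A$ with $x,x'\in S$ and $0\le\lambda,\lambda'\le R$. Label them so that $\mu(x)\ge\mu(x')$. If $\lambda\le1/3$, then
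\[
 |a-a'|^2\le(1/3+0.64)^2<0.95<1-\eps/3 .
\]

Now let $\lambda>1/3$. We claim that
\begin{equation}\label{eq:key}
 \lambda^2+R^2+2\lambda R\,\mu(x)\le1 .
\end{equation}
If $\mu(x)=-\ip{x}{u_\pm}$, the left-hand side equals $|a-v_\pm|^2$. If $\mu(x)=-\ip{u_+}{u_-}$, it is at most $2R^2+2R^2\mu(x)=|v_+-v_-|^2$. In both cases~\eqref{eq:key} follows, since $a,v_+,v_-\in A$.

Using $-\ip{x}{x'}\le\mu(x)-\eps$, then $\mu(x)-\eps>0$ and $\lambda'\le R$, and finally~\eqref{eq:key} and $R\ge1/2$, we obtain
\[
 |a-a'|^2\le\lambda^2+R^2+2\lambda R\bigl(\mu(x)-\eps\bigr)\le1-2\lambda R\eps\le1-\eps/3 .\qedhere
\]
\end{proof}

\section{Partition of the sphere}\label{sec:partition}

\subsection{Fixing the eight parts}

Divide the plane of the variable $w$ into five closed sectors $W_1,\dots,W_5$ with apex $0$ and angle $72^\circ$. Define the following subsets of $\Sph$:
\begin{align*}
 S_j&=\{\,r\le\tfrac34,\ \ p\ge-\tfrac7{12},\ \ w\in W_j\,\},\qquad j=1,\dots,5,\\
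 S_6&=\{\,r\ge\tfrac34,\ \ p\ge-\tfrac38,\ \ q\ge0\,\},\\
 S_7&=\{\,r\ge\tfrac34,\ \ p\ge-\tfrac38,\ \ q\le0\,\},\\
 S_8&=\{\,r\ge\tfrac34,\ \ p\le-\tfrac38\,\}\cup\{\,p\le-\tfrac7{12}\,\}.
\end{align*}
These sets cover $\Sph$. Indeed, a point with $r\ge3/4$ or $p\le-7/12$ lies in one of $S_6,S_7,S_8$, and any other point lies in one of $S_1,\dots,S_5$.

The construction is best seen in the unit disc of the $(p,q)$-plane. The ring $r\ge3/4$ is cut into three \textit{outer} parts by cuts that divide its inner circle into arcs of $120^\circ$. The part $S_8$ also receives a segment of the inner disc. Over the rest of the inner disc the vector $w$ is long, and we divide by its direction into five \textit{inner} parts.

\subsection{The five inner parts}

\begin{lemma}\label{lem:inner}
The sets $S_1,\dots,S_5$ are $0.006$-admissible.
\end{lemma}

\begin{proof}
Let $x,x'\in S_j$ with $j\le5$, labeled so that $p\le p'$. The vectors $w,w'$ have squared lengths at least $7/16$ and form an angle of at most $72^\circ$. Hence $\ip{w}{w'}\ge\frac7{16}\cos72^\circ>0.135$, and
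\begin{equation}\label{eq:inner}
 -\ip{x}{x'}<-pp'-qq'-0.135 .
\end{equation}

Suppose that $c\le0.53$. The right-hand side of~\eqref{eq:inner} is at most $rr'-0.135\le0.4275$, whereas $\mu(x)\ge1-2c^2\ge0.4382$. This gives the required inequality.

Suppose that $c>0.53$. Since $|q'|\le3/4<s$, we have $-qq'\le s|q|\le\mu(x)+cp$. So~\eqref{eq:inner} yields
\[
 -\ip{x}{x'}<\mu(x)+p(c-p')-0.135,
\]
and it suffices to show that $p(c-p')\le0.129$. For $p\ge0$,
\[
 p(c-p')\le p(c-p)\le c^2/4\le 3/32<0.129 .
\]
For $p<0$,
\[
 p(c-p')=|p|(p'-c)\le\tfrac7{12}\,(0.75-0.53)<0.129 .\qedhere
\]
\end{proof}

\subsection{The three outer parts}

For these parts we bound $-\ip{x}{x'}$ from above and $\mu(x)$ from below in terms of one function,
\[
 \varphi(p)=
 \begin{cases}
  \frac7{16}-\frac34p, & p\ge-\frac38,\\[2pt]
  1-2p^2, & p\le-\frac38 .
 \end{cases}
\]
The two formulas agree at $p=-3/8$, where $\varphi$ attains its maximum $23/32<0.72$.

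\begin{lemma}\label{lem:upper}
Two points lying in the same set $S_6$, $S_7$ or $S_8$ can be labeled $x,x'$ so that $-\ip{x}{x'}\le\varphi(p)$.
\end{lemma}

\begin{proof}
In $S_8$, label the points so that $p'\le p\le-3/8$. Then
\[
 -\ip{x}{x'}\le-pp'+\sqrt{1-p^2}\,\sqrt{1-p'^2}\le1-2p^2 .
\]

In $S_6$, label them so that the polar angles of $(p,q)$ and $(p',q')$ satisfy $0\le\theta'\le\theta\le180^\circ$. Then
\[
 pp'+qq'=rr'\cos(\theta-\theta')\ge rr'\cos\theta=pr' .
\]
The Cauchy--Schwarz inequality for the unit vectors $(r,|w|)$ and $(r',|w'|)$ gives $|w||w'|\le1-rr'$. Since $r'\ge3/4$ and $r+p\ge3/4+p>0$, we conclude that
\[
 -\ip{x}{x'}\le1-r'(r+p)\le1-\tfrac34\bigl(\tfrac34+p\bigr)=\tfrac7{16}-\tfrac34p .
\]
The set $S_7$ is the mirror image of $S_6$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every point $x\in S_6\cup S_7\cup S_8$ satisfies $\mu(x)\ge\varphi(p)+0.01$.
\end{lemma}

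\begin{proof}
If $\alpha\ge70^\circ$, then $\mu(x)\ge-\cos2\alpha\ge\cos40^\circ>0.76$, and we are done. So by~\eqref{eq:cs} we may assume that $|\alpha-60^\circ|\le10^\circ$. Then
\[
 m:=\tfrac{3\sqrt3}{8}\,s+\tfrac38\,c=\tfrac34\cos(\alpha-60^\circ)\ge\tfrac34\cos10^\circ>0.73>\tfrac{23}{32}+0.01 .
\]
We consider four ranges of $p$. Note that $r\ge3/4$ in the first three.

\begin{enumerate}
\item Let $p\ge3/8$. Then $\varphi(p)\le5/32$, while $\mu(x)\ge1/4$.

\item Let $-3/8\le p\le3/8$, and write $p=-3/8+t$. From $r\ge3/4$ we get $|q|\ge3\sqrt3/8$. Therefore
\[
 \mu(x)\ge s|q|-cp\ge m-ct\ge m-\tfrac34t,\qquad \varphi(p)=\tfrac{23}{32}-\tfrac34t .
\]

\item Let $-7/12<p\le-3/8$, and write $p=-3/8-t$, so that $0\le t<1/4$. Here $|q|\ge3\sqrt3/8-t$, because
\[
 q^2-\Bigl(\tfrac{3\sqrt3}8-t\Bigr)^2
 \ge\tfrac9{16}-\Bigl(\tfrac38+t\Bigr)^2-\Bigl(\tfrac{3\sqrt3}8-t\Bigr)^2
 =t\Bigl(\tfrac{3\sqrt3-3}{4}-2t\Bigr)\ge0 .
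\]
Therefore
\[
 \mu(x)\ge s|q|-cp\ge m-t,\qquad \varphi(p)=\tfrac{23}{32}-\tfrac32t-2t^2\le\tfrac{23}{32}-t .
\]

\item Let $p\le-7/12$. Then $\varphi(p)\le23/72=1/3-1/72$. On the other hand, $\mu(x)\ge1/3$. Indeed, if $c\le1/\sqrt3$, then $1-2c^2\ge1/3$, and otherwise $-cp>1/3$, since $7/12>1/\sqrt3$.
\end{enumerate}
In each range $\mu(x)-\varphi(p)\ge0.01$.
\end{proof}

\section{Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_j$ be the cone over $S_j$, $j=1,\dots,8$. These cones cover $\R^4$. The sets $S_1,\dots,S_5$ are $0.006$-admissible by Lemma~\ref{lem:inner}. The sets $S_6,S_7,S_8$ are $0.01$-admissible by Lemmas~\ref{lem:upper} and~\ref{lem:lower}, and hence also $0.006$-admissible. Proposition~\ref{st:cone} now gives
\[
 \operatorname{diam}(A\cap K_j)\le\sqrt{0.998}<0.999,\qquad j=1,\dots,8 .
\]
Assigning each point of $A$ to the first cone that contains it, we obtain the required partition.
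\end{proof}

\section{Conclusion}

The proof needs no truncated covers, no numerical search and no case distinction by circumradius. After Proposition~\ref{st:cone}, the set $A$ enters only through the angle $\alpha$, and the same eight cones work for every value of this angle. We have not tried to optimize the constant $0.999$. The argument does not recover the bounds 7 and 6 of~\cite{abpr,tolmachev}, and it would be interesting to know whether they also have proofs that can be checked by hand.

\section*{Data availability statement}

No data or software is needed to verify the proof.

\end{document}
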